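\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Hodge numbers of Bogomolov--Guan manifolds via Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed formula for the Hodge and Betti numbers of the Bogomolov--Guan manifolds, the non-K\"ahler analogues of the generalized Kummer varieties. It holds in every dimension, while the Hodge diamond was previously known in dimensions four and six. The main step computes the cohomology of multiplication by a cubic form on an exterior algebra. We also determine the stable Hodge numbers and the growth of the total Betti number.
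\end{abstract}

\maketitle

\section{Introduction.}

Let $L$ be a line bundle of degree $m>0$ on a complex elliptic curve $B$, and fix $\gamma\in\C$ with $|\gamma|>1$. Removing the zero section and dividing by $\gamma$ gives a primary Kodaira surface $\pi:S=L^\times/\gamma^{\Z}\to B$. It is a principal bundle for the elliptic curve $F=\C^*/\gamma^\Z$. Let $n\geq 3$ divide $m$, and let $W$ be the fiber over zero of the composition $S^{[n]}\to \Sym^n(B)\to B$, where $S^{[n]}$ is the Douady space. The orbifold $W/F$ has a smooth simply connected cover of degree $n^2$, the \textit{Bogomolov--Guan manifold}
\[ Q_n\longrightarrow W/F. \]
It is compact and holomorphic symplectic of dimension $2n-2$, and it is not K\"ahler \cite{Gu,Bo}.

The K\"ahler counterpart of $Q_n$ is the generalized Kummer variety $K_n$ of the same dimension, whose Hodge numbers were found by G\"ottsche and Soergel \cite{GS}. For $S^{[n]}$ the Betti numbers are due to de Cataldo and Migliorini \cite{dCM}, and the Hodge numbers to Fu \cite{Fu}. Less is known about $Q_n$. Kurnosov and Verbitsky \cite{KV} proved a local Torelli theorem and a Fujiki relation on $H^2$. R\'ios Ortiz \cite{R} showed that $Q_n$ is not formal and computed $b_3$. Recently Kurnosov and R\'ios Ortiz \cite{KR} proved that the Fr\"olicher spectral sequence degenerates at $E_1$, and computed the Hodge diamonds in dimensions four and six.

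In this paper we determine the Hodge diamond in all dimensions. We write $E(M)=\sum(-1)^{p+q}h^{p,q}(M)u^pv^q$, where $h^{p,q}(M)=\dim H^q(M,\Omega_M^p)$. A partition $\alpha$ has $l=l(\alpha)$ parts, $b_i(\alpha)$ of them are equal to $i$, and their greatest common divisor is $g(\alpha)$. For $f=\sum_\mu f_\mu x^\mu$ with integer coefficients put
\[ \sum_{b\geq0}\Sym^b(f)t^b=\prod_\mu(1-x^\mu t)^{-f_\mu},\qquad \Sym^\alpha(f)=\prod_{i\geq1}\Sym^{b_i(\alpha)}(f). \]
In this notation the formula of G\"ottsche and Soergel reads
\begin{equation}\label{kummer}
E(K_n)=\sum_{\alpha\vdash n}g(\alpha)^4(uv)^{n-l}\,\frac{\Sym^\alpha\big((1-u)^2(1-v)^2\big)}{(1-u)^2(1-v)^2}.
\end{equation}

Let $\hh_k$ be the complete homogeneous symmetric polynomial of degree $k$, with $\hh_k=0$ for $k<0$. Define $\psi_{\alpha,j}\in\Z[v]$ by
\[ \sum_{j=0}^{l-1}\psi_{\alpha,j}z^j=\frac{\Sym^\alpha\big((1-z)(1-v)\big)}{1-z}. \]
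Set $\epsilon_\alpha=1$ if $l$ is even and the parts of $\alpha$ are not all equal, and $\epsilon_\alpha=0$ otherwise. Our main result, Theorem \ref{main}, is the formula
\begin{equation}\label{sum}
E(Q_n)=\sum_{\alpha\vdash n}g(\alpha)^4(uv)^{n-l}\,\Phi_\alpha,
\end{equation}
where
\begin{equation}\label{Phi}
\begin{split}
\Phi_\alpha={}&\frac{\Sym^\alpha\big((1-u+u^2)(1-v)^2\big)-\Sym^\alpha\big(u(1-v)^2\big)}{(1-u)^2(1-v)^2}\\
&+u^{l-1}\sum_{j=0}^{l-1}\psi_{\alpha,j}\Big(v^{j-1}\hh_{2j-l}(1,u,u^{-1},v^{-1})-v^{j}\hh_{l-2j-2}(1,u,u^{-1},v)\Big)\\
&+\epsilon_\alpha\,u^{l-1}v^{l/2-1}\sum_{j<l/2}\psi_{\alpha,j}.
\end{split}
\end{equation}
The answer depends only on $n$. For example, in dimension eight we obtain
\[ (b_0,\dots,b_8)=(1,\,0,\,6,\,3,\,22,\,23,\,72,\,95,\,790). \]
In Section \ref{props} we show that the Hodge numbers stabilize as $n$ grows, and that their limiting series is a difference of two infinite products. The total Betti number of $Q_n$ has logarithm asymptotic to $\pi\sqrt{6n}$, against $\pi\sqrt{8n}$ for $K_n$.

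The denominator in (\ref{kummer}) is there because the Hilbert scheme of an abelian surface becomes a product after a finite cover. This fails for a Kodaira surface. The decomposition theorem still reduces the problem to the fixed loci in an orbifold model of $Q_n$, as in \cite{GS,Fu}. The semismall stratification of $Q_n$ also appears in \cite{KR}, and we claim no novelty for this reduction. However, the fixed loci are torus bundles of unbounded dimension whose invariant forms have a nonzero differential. The new step is Theorem \ref{cubic}, which computes the cohomology of all these complexes.

To prove it we work relative to the sum map, where everything is multiplicative, and recover the fiber over zero at the end. Morrison and Shen \cite{MS} use this technique for classes in a Grothendieck ring. We need it for complexes, where it takes the form of Koszul duality \cite{BGG,EFS}.

\section{The Cohomology of a Cubic Form.}\label{algebra}

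\subsection{Signed characters}
Fix $l\geq1$ and nonzero complex numbers $c_1,\dots,c_l$. Let $G\subset\fS_l$ be the stabilizer of $(c_1,\dots,c_l)$. Let $e_1,\dots,e_l$ be the standard basis of $\C^l$, and put
\[ e=e_1+\dots+e_l,\qquad V=\C^l/\C e. \]
We denote by $\lambda_j$ the character of $G$ on $\Lambda^jV$.

Vector spaces in this section are graded by $\Z^3$, with finite-dimensional graded pieces. We call the degrees \textit{weights} and write them as monomials in $a=(a_1,a_2,a_3)$. The parity of a vector is that of the total degree of its weight, and tensor products follow the Koszul sign rule. Put
\[ D=a_1a_2a_3,\qquad \Pi=(1-a_1)(1-a_2)(1-a_3). \]
Every differential below has weight $D$ and commutes with $G$.

The \textit{signed character} of a graded representation $M$ is the class function
\[ [M](\sigma)=\sum_{\mu\in\Z^3}(-1)^{\mu_1+\mu_2+\mu_3}\operatorname{tr}(\sigma|M_\mu)\,a^\mu. \]
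For a Laurent polynomial $f$ and a permutation $\sigma$ with cycle lengths $i_1,i_2,\dots$, let $f^{\otimes l}(\sigma)=f(a^{i_1})f(a^{i_2})\cdots$. Then $(ff')^{\otimes l}=f^{\otimes l}f'^{\otimes l}$, and
\begin{equation}\label{tensor}
[M^{\otimes l}]=[M]^{\otimes l},\qquad (1-z)^{\otimes l}=(1-z)\sum_{j}(-z)^j\lambda_j.
\end{equation}
In the first identity $M$ is a graded vector space and $G$ permutes the factors. By Macdonald's formula, the average of $f^{\otimes l}$ over $\fS_\alpha=\prod_i\fS_{b_i(\alpha)}$ is $\Sym^\alpha(f)$.

Let $U$ have basis $x_1,x_2,x_3$, of weights $a_1,a_2,a_3$. The exterior algebra $N=(\Lambda U)^{\otimes l}$ has generators $x_{i,j}$ with $1\leq i\leq3$ and $1\leq j\leq l$. Define
\[ X_i=\sum_j x_{i,j},\qquad \varphi=\sum_j c_j\,x_{1,j}x_{2,j}x_{3,j},\qquad K=N/(X_1,X_2,X_3). \]
Multiplication by $\varphi$ is a differential on $K$. The goal of this section is to find $[H(K)]$.

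\subsection{Koszul duality}
Let $R=\C[t_1,t_2,t_3]$, where $t_i$ has weight $D/a_i$, and let $\omega=\sum_i t_ix_i$. Put $J=U\oplus\Lambda^2U$, so that $[J]=\Pi+D-1$.

For each $j$ we define two $R$-linear operators on $R\otimes J$. The operator $d'$ sends $x\in U$ to $\omega x$ and kills $\Lambda^2U$. The operator $d''$ kills $U$, and for $y\in\Lambda^2U$ it is given by
\[ d''y=-c_j^{-1}f\omega,\qquad\text{where }\ \omega y=f\,x_1x_2x_3. \]
Taking the tensor product over $R$ of these $l$ complexes, we obtain
\[ M=(R\otimes J^{\otimes l},\ d'+d''). \]
Here $d'$ and $d''$ are anticommuting differentials. They raise the polynomial degree by $1$ and $2$ respectively.

\begin{lemma}\label{koszul}
We have $[H(M)]=-D\,[H(K)]$. The complex $M$ becomes acyclic when any $t_i$ is inverted.
\end{lemma}
\begin{proof}
Consider $R\otimes N$ with the differential $\sum_it_iX_i+\varphi$. Since $N$ is free over $\Lambda(X_1,X_2,X_3)$, the cohomology of $\sum_i t_iX_i$ alone is $X_1X_2X_3N\cong\Lambda^3U\otimes K$, and it is killed by the $t_i$. Filtering by the degree in $N$, we see that the inclusion
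\[ (X_1X_2X_3N,\varphi)\subset R\otimes N \]
is a quasi-isomorphism, and that $R\otimes N$ is acyclic after inverting $t_i$.

The complex $R\otimes N$ is the tensor product over $R$ of the complexes
\[ (R\otimes\Lambda U,\ \omega+c_jx_1x_2x_3). \]
In the $j$th factor, the elements $1$ and $\omega+c_jx_1x_2x_3$ span a contractible subcomplex, which is a direct summand as an $R$-module. The quotient is $(R\otimes J,d'+d'')$. The product of the quotient maps is therefore a homotopy equivalence $R\otimes N\to M$, and it commutes with $G$.
\end{proof}

\subsection{Removing the origin}
Let $(\check C,\partial)$ be the alternating \v{C}ech complex of the structure sheaf of $\operatorname{Spec}R\setminus\{0\}$ for the cover $\{t_i\neq0\}$. We multiply the weights of $\check C^q$ by $D^q$, so that $\partial$ has weight $D$. The \textit{level} of an element is its polynomial degree plus its \v{C}ech degree.

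Write $H(\check C)=\bigoplus_{k\in\Z}A_k$, graded by level. The part with $k\geq0$ is $H^0=R$. The part with $k<0$ is $H^2$, which is spanned by the monomials with three negative exponents. In particular $A_{-1}$ is spanned by $\xi=(t_1t_2t_3)^{-1}$. This class is killed by each $t_i$, and it spans the part of $H^2$ of weight $1$. Setting $f_k=D^{-k}[A_k]$, we have
\begin{equation}\label{fk}
f_k=\hh_k(a^{-1}),\qquad f_{-1-k}=D\,\hh_k(a)\qquad(k\geq0).
\end{equation}
The infinite sums below converge as series of decreasing total degree. For instance $\sum_{k\geq0}f_k=-D/\Pi$.

Let $\widehat M=\check C\otimes_RM$. Its differential is the sum of $\partial+d'$, which raises the level by $1$, and $d''$, which raises it by $2$. Filtering by level, the map $M\to\widehat M$ induces a morphism of spectral sequences $E_r^s\to\hE_r^s$. Here $s$ is the level and $d_r$ raises it by $r$. Both sequences converge, since the weight spaces are finite-dimensional. We have $E_r^s=0$ for $s<0$, and $\hE_\infty=0$ by Lemma \ref{koszul}. Let $I_r^s\subset\hE_r^s$ be the image of $d_r$.

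\begin{lemma}\label{compare}
The map $E_2^s\to\hE_2^s$ is surjective for $s=0$ and bijective for $s\geq1$. Moreover
\begin{equation}\label{euler}
[H(M)]=-\frac{D}{\Pi}\,[J]^{\otimes l}+\sum_{r\geq2}\sum_{s\geq1}\big(D^{\min(s,r-1)}-1\big)D^{-s}[I_r^s].
\end{equation}
\end{lemma}
\begin{proof}
The cohomology of $\check C/R$ lies in negative levels. Filtering by the degree in $J^{\otimes l}$, the same holds for $(\check C/R)\otimes J^{\otimes l}$ with the differential $\partial+d'$. The long exact sequence gives the first assertion.

We claim that for every $r\geq2$ the map $E_r^s\to\hE_r^s$ is surjective for $s\geq0$ and bijective for $s\geq r-1$. Suppose this holds for $r$, and let $s\geq0$. The map is bijective in level $s+r$. Hence an element of $E_r^s$ is a cycle exactly when its image is, and $d_r(E_r^s)$ maps isomorphically onto $I_r^{s+r}$. This proves the claim for $r+1$.

Thus in a level $s\geq1$ the two sequences have the same second page and the same outgoing differentials. They also have the same incoming images for $r\leq s$, while no $d_r$ with $r>s$ hits $E_r^s$. Since $\hE_\infty=0$, we get
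\[ [E_\infty^s]=\sum_{r>s}[I_r^s]\qquad(s\geq1). \]

Put $\chi_r=\sum_{s\geq0}D^{-s}[E_r^s]$. Then $\chi_1=-D[J]^{\otimes l}/\Pi$. A differential $d_r$ with image $I$ in level $s$ removes $I$, together with a space of signed character $-D^{-1}[I]$ in level $s-r$. Therefore $\chi_2=\chi_1$, and for $r\geq2$ we have
\[ \chi_{r+1}=\chi_r+(D^{r-1}-1)\sum_{s\geq r}D^{-s}[I_r^s]. \]
Substituting into $[H(M)]=\chi_\infty+\sum_{s\geq1}(D^s-1)D^{-s}[E_\infty^s]$ gives (\ref{euler}).
\end{proof}

\subsection{The differentials}
Let $\Lambda=\Lambda(e_1,\dots,e_l)$, with $\Lambda^i$ placed in weight $D^i$ and level $2i-l$. Put $\delta=-\sum_jc_j^{-1}e_j$.

\begin{lemma}\label{page}
There is an exact sequence of complexes $0\to C'\to(\hE_2,d_2)\to C''\to0$, where
\[ C'=(A_{-1}\otimes\Lambda/e\Lambda)\oplus\bigoplus_{k\leq-2}A_k\otimes\Lambda,\qquad C''=(A_0\otimes e\Lambda)\oplus\bigoplus_{k\geq1}A_k\otimes\Lambda. \]
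The differential of $C'$ and of $C''$ is multiplication by $\delta$.
\end{lemma}
\begin{proof}
The page $\hE_2$ is the hypercohomology of $(R\otimes J^{\otimes l},d')$ on $\operatorname{Spec}R\setminus\{0\}$, and $d_2$ is induced by $d''$.

Away from the origin, multiplication by $\omega$ on $R\otimes\Lambda U$ is exact. So the two cohomology sheaves of $(R\otimes J,d')$ are free of rank one. The kernel is generated by $\omega$, of weight $D$ and level $1$. The cokernel is generated by the class $\beta$ with $\omega\beta=x_1x_2x_3$, of weight $1$ and level $-1$. In the $j$th factor we have $d''\beta=-c_j^{-1}\omega$.

By the K\"unneth formula, the cohomology sheaves of the tensor product form $\mathcal O\otimes\Lambda$. Here $1$ corresponds to $\beta^{\otimes l}$, and $e_j$ replaces the $j$th factor $\beta$ by $\omega$. The operator $d''$ acts as multiplication by $\delta$. The hypercohomology spectral sequence has a single possible differential,
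\[ \eta:H^0(\check C)\otimes\Lambda^i\longrightarrow H^2(\check C)\otimes\Lambda^{i+1}. \]
It gives an exact sequence $0\to\operatorname{coker}\eta\to\hE_2\to\ker\eta\to0$ compatible with $d''$.

Suppose first that $l=1$. Comparing weights shows that $\eta(\beta)=\kappa\,\xi\omega$ for a constant $\kappa$. If $\kappa=0$, then $\xi\omega$ is a nonzero element of $\hE_2^0$ of weight $D$. But by Lemma \ref{compare} this group is a subquotient of $J$, which has no such weight. So $\kappa\neq0$.

For general $l$, the differential $\eta$ is $R$-linear and satisfies the Leibniz rule for tensor products of complexes. As $d'$ does not involve the $c_j$, it follows that $\eta$ is multiplication by $\kappa\,\xi e$. Since $t_i\xi=0$ and multiplication by $e$ on $\Lambda$ has kernel $e\Lambda$, we find $\operatorname{coker}\eta=C'$ and $\ker\eta=C''$.
\end{proof}

If the $c_j$ are not all equal, then $\delta$ is a nonzero invariant vector of $V$. In this case we denote by $\lambda'_j$ the character of $\Lambda^j(V/\C\delta)$, so that $\lambda_j=\lambda'_j+\lambda'_{j-1}$. Let $\epsilon=1$ if $l$ is even and the $c_j$ are not all equal, and let $\epsilon=0$ otherwise. For $p\in\Z$ put
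\[ \tau_p=D\,\hh_{p-2}(1,a_1,a_2,a_3)-\hh_{-p}(1,a_1^{-1},a_2^{-1},a_3^{-1}). \]

\begin{theorem}\label{cubic}
The signed character of $H(K)$ is
\begin{align*}
[H(K)]={}&\frac{(\Pi+D-1)^{\otimes l}-(D-1)^{\otimes l}}{\Pi}+(1-D)\sum_{i=1}^l(-1)^iD^{l-i-1}\tau_{2i-l}\,\lambda_{i-1}\\
&+\epsilon\,(D-1)(-D)^{l/2-1}\lambda'_{l/2-1}.
\end{align*}
\end{theorem}
\begin{proof}
We evaluate the double sum in (\ref{euler}). For $k\neq0,-1$ the summand $A_k\otimes\Lambda$ in Lemma \ref{page} is exact. Its boundaries in $A_k\otimes\Lambda^i$ are isomorphic to $A_k\otimes\Lambda^{i-1}V$ as a representation of $G$, and they lie in level $k+2i-l$. The other two summands depend on the $c_j$.

\textit{Case 1: the $c_j$ are all equal.} Then $\delta$ is a multiple of $e$, so it acts by zero on $e\Lambda$ and on $\Lambda/e\Lambda$. The cohomology of $C''$ lies in levels congruent to $l$ modulo $2$, and that of $C'$ lies in the other levels. The connecting map raises the level by $2$, so it vanishes. Hence the image of $d_2$ is an extension of the boundaries of $C''$ by those of $C'$, and $\hE_3$ consists of the spaces
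\begin{align*}
&A_0\otimes e\Lambda^{i-1}\cong\Lambda^{i-1}V, &&\text{of weight $D^i$ and level $2i-l$},\\
&A_{-1}\otimes(\Lambda/e\Lambda)^{i-1}\cong\Lambda^{i-1}V, &&\text{of weight $D^{i-1}$ and level $2i-l-3$},
\end{align*}
for $1\leq i\leq l$. A differential $d_r$ with $r\geq3$ multiplies the weight by $D$ and raises the level by $r$. The only possibility is $d_3$, from the second space to the first with the same $i$. It is bijective because $\hE_\infty=0$.

The image of this $d_3$ contributes to (\ref{euler}) the quantity $(D-1)(-1)^iD^{l-i}\lambda_{i-1}$ multiplied by $0$, $1$ or $1+D$, according as $2i-l\leq0$, $2i-l=1$ or $2i-l\geq2$. Since $f_0=1$ and $f_{-1}=D$, the contributions of $d_2$ and $d_3$ add up to
\begin{equation}\label{total}
(D-1)\sum_{i=1}^l(-1)^iD^{l-i}\lambda_{i-1}\sum_{k\geq1+l-2i}f_k.
\end{equation}
By (\ref{fk}) the inner sum equals $-D/\Pi+\tau_{2i-l}$. By (\ref{tensor}) we have
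\[ (D-1)\sum_{i=1}^l(-1)^iD^{l-i}\lambda_{i-1}=-(D-1)^{\otimes l}. \]
Dividing (\ref{euler}) by $-D$ and using Lemma \ref{koszul}, we obtain the formula.

\textit{Case 2: the $c_j$ are not all equal.} Now $e\Lambda$ and $\Lambda/e\Lambda$ are exact for $\delta$, so $\hE_3=0$. Their boundaries in degree $i$ have characters $\lambda'_{i-2}$ and $\lambda'_{i-1}$ respectively. The double sum in (\ref{euler}) is therefore obtained from (\ref{total}) by replacing $\lambda_{i-1}$ with $\lambda'_{i-2}$ when $k=0$, and with $\lambda'_{i-1}$ when $k=-1$. This changes (\ref{total}) by
\[ -(D-1)\Big(\sum_{2i-l\geq1}(-1)^iD^{l-i}\lambda'_{i-1}+\sum_{2i-l\geq2}(-1)^iD^{l-i+1}\lambda'_{i-2}\Big). \]
After replacing $i$ by $i+1$ in the second sum, all terms cancel except the one with $2i=l$. The change is zero for odd $l$, and $(D-1)(-D)^{l/2}\lambda'_{l/2-1}$ for even $l$. Dividing by $-D$ gives the last term of the formula.
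\end{proof}

\section{Bogomolov--Guan manifolds.}

\subsection{An explicit model}
For a line bundle $\mathcal L$, write $T(\mathcal L)=\mathcal L^\times/\gamma^\Z$ for the associated principal $F$-bundle. Tensor product defines fiberwise maps $T(\mathcal L)\times T(\mathcal L')\to T(\mathcal L\otimes\mathcal L')$, which we write additively.

Let $L^{(n)}$ be the line bundle on $\Sym^n(B)$ with fiber $\bigotimes L_{b_i}$ at $\sum[b_i]$. Let $\PP\cong\PP^{n-1}$ be the fiber of $\Sym^n(B)\to B$ over zero. The divisors containing a given point of $B$ form a hyperplane in $\PP$, so $L^{(n)}|_\PP\cong\mathcal O(m)$. We fix such an isomorphism. A subscheme $Z\in W$ then has a sum $\Sigma(Z)\in T(\mathcal O(m))$. With $T=T(\mathcal O(m/n))$, we have
\begin{equation}\label{model}
Q_n=\{(Z,w)\in W\times T:\ \Sigma(Z)=nw\}/F,
\end{equation}
where $F$ acts diagonally.

Indeed, the right hand side is smooth, because $W$ is smooth, $w\mapsto nw$ is \'etale, and $F$ acts freely on $T$. It is connected, because it maps with connected fibers onto the space $X$ below, which is connected by Lemma \ref{components}. It is finite over $W/F$, and \'etale of degree $n^2$ over the locus of free orbits. The complement of that locus has codimension at least two. Bogomolov's cover \cite[Lemma 3.13]{Bo} is simply connected and \'etale of degree $n^2$ over the same locus. Both therefore restrict to its universal cover, and they agree by normality.

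\subsection{Fixed loci}
For a partition $\alpha=(k_1,\dots,k_l)$ of $n$, define
\[ Y_\alpha=\Big\{(y_1,\dots,y_l,w)\in S^l\times T:\ \sum_j k_j\pi(y_j)=0,\ \ \sum_j k_jy_j=nw\Big\}\Big/F. \]
The group $\fS_\alpha$ acts by permuting points of equal multiplicity. The space $Y_\alpha$ is the fixed locus in $Y_{(1^n)}$ of a permutation of cycle type $\alpha$. Put $X=Y_{(1^n)}/\fS_n$. There are finite maps $\nu_\alpha:Y_\alpha\to X$, and by (\ref{model}) the Hilbert--Chow morphism induces a resolution $\rho:Q_n\to X$.

\begin{lemma}\label{components}
The space $Y_\alpha$ has $g(\alpha)^4$ connected components, each preserved by $\fS_\alpha$. Each is a holomorphic principal bundle whose base and structure group are compact complex tori of dimension $l-1$.
\end{lemma}
\begin{proof}
Write $g=g(\alpha)$ and $k_j'=k_j/g$. The point $b=\sum k'_j\pi(y_j)$ lies in $B[g]$. Let $\PP_b$ be the fiber of $\Sym^{n/g}(B)\to B$ over $b$, and let $\iota:\PP_b\to\PP$ multiply a divisor by $g$. Consider the line bundle
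\[ \mathcal N=L^{(n/g)}|_{\PP_b}\otimes\iota^*\mathcal O(-m/g). \]
Our fixed isomorphism trivializes $\mathcal N^{\otimes g}$. As $\PP_b$ is a projective space, $\mathcal N$ is trivial, and it has a trivialization whose $g$th power is the given one. Hence
\[ b'=\sum_j k_j'y_j-\frac ng\,w\in T(\mathcal N) \]
may be regarded as a point of $F$. The equation $\sum k_jy_j=nw$ says that $b'\in F[g]$.

This defines an $\fS_\alpha$-invariant surjection $(b,b'):Y_\alpha\to B[g]\times F[g]$. Each fiber is a principal bundle over a translate of the kernel of $(k'_j):B^l\to B$, with group the kernel of $(k'_j):F^l\to F$. Both kernels are connected, since the $k_j'$ have no common factor.
\end{proof}

Choose a Hermitian metric on $L$ with translation invariant curvature. The $(1,0)$-form $\theta=\partial\log\|\cdot\|^2$ on $L^\times$ descends to an $F$-invariant form on $S$. For a suitable nonzero holomorphic $1$-form $\zeta$ on $B$ we have
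\[ d\theta=\zeta\wedge\bar\zeta=-d\bar\theta. \]
Let $\zeta_j$ and $\theta_j$ be the pullbacks by $y_j$. The forms $\zeta_j$ descend to $Y_\alpha$, where $\sum k_j\zeta_j=0$. The differences $\theta_i-\theta_j$ also descend. They span a space $\Theta\cong V$, which restricts isomorphically to the holomorphic $1$-forms on each fiber in Lemma \ref{components}. Let $\mathcal C_\alpha$ be the exterior algebra generated by the $\zeta_j$, by $\Theta$, and by their conjugates.

The next lemma is a special case of known results on nilmanifolds. We include the short proof.

\begin{lemma}[cf. \cite{CFGU}]\label{invariant}
The algebra $\mathcal C_\alpha$ computes the de Rham and Dolbeault cohomology of each component of $Y_\alpha$. Moreover $(\mathcal C_\alpha,\bar\partial)$ and $(\mathcal C_\alpha,d)$ are isomorphic as complexes of $\fS_\alpha$-representations, graded by total degree.
\end{lemma}
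\begin{proof}
The structure group of the bundle is a compact connected complex Lie group, so it acts trivially on both cohomologies. By averaging, we may use forms invariant under this group. These are the elements of $\Lambda(\Theta\oplus\bar\Theta)$ with coefficients in forms on the base. Filter them by the degree in $\Theta\oplus\bar\Theta$. On the associated graded only the differential of the base remains, and translation invariant forms compute both cohomologies of a torus. This proves the first claim.

For the second, use the algebra automorphism that fixes $\zeta_j,\bar\zeta_j,\theta_j$ and sends $\bar\theta_j$ to the closed form $\theta_j+\bar\theta_j$. It intertwines $\bar\partial$ and $d$.
\end{proof}

\begin{proposition}\label{stratum}
For every partition $\alpha$, the expression (\ref{Phi}) satisfies
\[ \Phi_\alpha=\sum_{p,q}(-1)^{p+q}\dim H^{p,q}(\mathcal C_\alpha,\bar\partial)^{\fS_\alpha}\,u^pv^q. \]
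\end{proposition}
\begin{proof}
We trade the forms $\theta_j$ for contractions, as in topological T-duality \cite{BEM}. Let $\iota_j$ be the contraction dual to $\theta_j$. On $\Lambda\Theta$ we have $\sum\iota_j=0$, and $\Lambda\Theta$ is a free module of rank one over $\Lambda(\iota_1,\dots,\iota_l)/(\sum\iota_j)$, generated by $\Lambda^{l-1}\Theta$. The differential is $\bar\partial=\sum_j\zeta_j\bar\zeta_j\iota_j$. Setting
\[ x_{1,j}=k_j\zeta_j,\qquad x_{2,j}=k_j\bar\zeta_j,\qquad x_{3,j}=\iota_j,\qquad c_j=k_j^{-2}, \]
we have $G=\fS_\alpha$ and an equivariant isomorphism of complexes
\[ (\mathcal C_\alpha,\bar\partial)\cong(K,\varphi)\otimes\Lambda^{l-1}\Theta\otimes\Lambda\bar\Theta. \]
The Hodge bigrading corresponds to $(a_1,a_2,a_3)=(u,v,u^{-1})$. Under this substitution $D=v$ and $-u(1-v)\Pi=(1-u)^2(1-v)^2$. The signed character of $\Lambda^{l-1}\Theta\otimes\Lambda\bar\Theta$ is
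\begin{equation}\label{factor}
(-u)^{l-1}\lambda_{l-1}\,\frac{(1-v)^{\otimes l}}{1-v}=\frac{\big(-u(1-v)\big)^{\otimes l}}{-u(1-v)}.
\end{equation}

We multiply the three terms of Theorem \ref{cubic} by (\ref{factor}) and average over $\fS_\alpha$. The first term gives the first line of (\ref{Phi}), because
\[ -u(1-v)(\Pi+D-1)=(1-u+u^2)(1-v)^2,\qquad -u(1-v)(D-1)=u(1-v)^2. \]
By (\ref{tensor}), the average of $(-1)^j\lambda_j(1-v)^{\otimes l}$ is $\psi_{\alpha,j}$. Also $\lambda_{l-1}\lambda_{i-1}=\lambda_{l-i}$. With $j=l-i$, the second term therefore gives
\[ -u^{l-1}\sum_{j=0}^{l-1}\psi_{\alpha,j}\,v^{j-1}\tau_{l-2j}, \]
which is the second line of (\ref{Phi}). Finally $\epsilon=\epsilon_\alpha$. When this number is $1$, the space $V/\C\delta$ is self-dual of dimension $l-2$ with determinant $\lambda_{l-1}$, so
\[ (-1)^{l/2-1}\lambda_{l-1}\lambda'_{l/2-1}=(-1)^{l/2-1}\lambda'_{l/2-1}=\sum_{j<l/2}(-1)^j\lambda_j. \]
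Thus the third term gives the third line of (\ref{Phi}).
\end{proof}

\subsection{The Hodge polynomial}
We use the following results of Saito \cite{Sa}. See \cite{Fu} for an account in the analytic setting. Let $f:Z\to X$ be a projective morphism from a complex manifold of pure dimension $d$, and suppose that $f$ is semismall onto its image. Then $Rf_*\Q[d]$ underlies a polarizable Hodge module $\mathcal M_f$, and
\[ \operatorname{gr}^F_{-p}\operatorname{DR}(\mathcal M_f)\cong Rf_*\Omega_Z^p[d-p]. \]
A polarizable Hodge module is canonically a direct sum of modules with strict support. Each summand is determined by the variation of Hodge structure it defines on a dense Zariski open subset of its support. No K\"ahler hypothesis is needed.

\begin{proposition}[cf. \cite{GS,Fu,KR}]\label{decomp}
Writing $c=n-l(\alpha)$, we have
\[ H^k(Q_n,\C)\cong\bigoplus_{\alpha\vdash n}H^{k-2c}(Y_\alpha,\C)^{\fS_\alpha},\qquad H^{p,q}(Q_n)\cong\bigoplus_{\alpha\vdash n}H^{p-c,q-c}(Y_\alpha)^{\fS_\alpha}. \]
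\end{proposition}
\begin{proof}
The determinant of the tautological bundle $\mathcal O^{[n]}$ is relatively ample for the Hilbert--Chow morphism. It is $F$-equivariant, so it descends to $Q_n$, and $\rho$ is projective.

Let $X_\alpha\subset X$ be the locus where the cycle has multiplicities $\alpha$. It is the free quotient by $\fS_\alpha$ of the open subset of $Y_\alpha$ where the $y_j$ are distinct. This subset is dense, since $\theta_i-\theta_j$ is nonzero on every component for $i\neq j$. So $X_\alpha$ has codimension $2c$. The fibers of $\rho$ over $X_\alpha$ are products of punctual Hilbert schemes, and are irreducible of dimension $c$ by \cite{Br}.

Hence $\rho$ is semismall, and the summands of $\mathcal M_\rho$ correspond to the variations $R^{2c}\rho_*\Q|_{X_\alpha}=\Q(-c)$. Since $\nu_\alpha$ is finite, $\mathcal M_{\nu_\alpha}^{\fS_\alpha}$ corresponds to the constant variation $\Q$ on $X_\alpha$. Therefore
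\[ \mathcal M_\rho\cong\bigoplus_{\alpha\vdash n}\mathcal M_{\nu_\alpha}^{\fS_\alpha}(-c),\qquad R\rho_*\Omega^p_{Q_n}\cong\bigoplus_{\alpha\vdash n}\big(\nu_{\alpha*}\Omega_{Y_\alpha}^{p-c}\big)^{\fS_\alpha}[-c]. \]
Taking hypercohomology gives both statements.
\end{proof}

\begin{theorem}\label{main}
Let $Q_n$ be a Bogomolov--Guan manifold of dimension $2n-2$. With $\Phi_\alpha$ defined by (\ref{Phi}), we have
\[ E(Q_n)=\sum_{\alpha\vdash n}g(\alpha)^4(uv)^{n-l(\alpha)}\,\Phi_\alpha. \]
Setting $u=v=-t$ gives the Poincar\'e polynomial $\sum_kb_k(Q_n)t^k$.
\end{theorem}
\begin{proof}
By Lemmas \ref{components} and \ref{invariant}, the space $H^{p,q}(Y_\alpha)^{\fS_\alpha}$ is the sum of $g(\alpha)^4$ copies of $H^{p,q}(\mathcal C_\alpha,\bar\partial)^{\fS_\alpha}$. The formula now follows from Propositions \ref{stratum} and \ref{decomp}. The same argument applies to de Rham cohomology, by the second part of Lemma \ref{invariant}.
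\end{proof}

The last statement recovers the degeneration of the Fr\"olicher spectral sequence proved in \cite{KR}. It is also shown there that the Hodge numbers are unchanged by small deformations, so the formula holds for those as well.

\section{Properties of the Hodge numbers.}\label{props}

\subsection{Low dimensions}
The polynomial $\Phi_\alpha$ depends only on the list of nonzero multiplicities $b_i(\alpha)$. By Poincar\'e duality, $\Phi_\alpha(-t,-t)$ is palindromic of degree $4l-4$. Its coefficients up to the middle degree, in the cases needed for $n\leq5$, are as follows.
\[
\begin{array}{c|l@{\qquad\quad}c|l}
(1)&1 &(2,1)&1,3,7,15,20\\
(2)&1,0,6 &(4)&1,0,5,0,13,3,32\\
(1,1)&1,3,4 &(3,1)&1,3,7,14,28,48,58\\
(3)&1,0,5,0,15 &(5)&1,0,5,0,13,3,28,11,59
\end{array}
\]
Theorem \ref{main} then gives the Betti numbers below. The first two rows are the dimensions treated in \cite{KR}.
\[
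\begin{array}{c|ccccccccc|c}
&b_0&b_1&b_2&b_3&b_4&b_5&b_6&b_7&b_8&\chi\\ \hline
Q_3&1&0&6&3&100&3&6&0&1&108\\
Q_4&1&0&6&3&37&21&408&21&37&448\\
Q_5&1&0&6&3&22&23&72&95&790&750
\end{array}
\]
The last column provides a check. Forgetting the differential of $\mathcal C_\alpha$ turns (\ref{sum}) into (\ref{kummer}), so $\chi(Q_n)$ must equal $\chi(K_n)=n^3\sum_{d|n}d$.

\subsection{The tangent bundle}
The symplectic form identifies $T_{Q_n}$ with $\Omega^1_{Q_n}$, so the coefficient of $u$ in Theorem \ref{main} gives its cohomology.

\begin{corollary}
For $0<q<2n-2$, the dimension of $H^q(Q_n,T_{Q_n})$ is $4$ if $q$ is odd and $2$ if $q$ is even. It is zero for $q=0$ and $q=2n-2$.
\end{corollary}
\begin{proof}
Put $P_b=1+v^2+\dots+v^{2b-2}$, so that $\Sym^b((1-v)^2)=(1-v)^2P_b$ for $b\geq1$. Only two partitions contribute to the coefficient of $u$. The partition $(1^n)$ contributes
\[ 2P_n-(1-v)^2P_{n-1}+(1-v)(v^{2n-3}-1), \]
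and $(2,1^{n-2})$ contributes $v(1-v)^2P_{n-2}$. The sum is $4vP_{n-1}-2v^2P_{n-2}$.
\end{proof}

\subsection{Stable Hodge numbers}
For $f=\sum f_{p,q}u^pv^q\in\Z[[u,v]]$ without constant term, let $\Exp(f)=\prod_{p,q}(1-u^pv^q)^{-f_{p,q}}$.

\begin{corollary}
If $n\geq p+q+2$, then $(-1)^{p+q}h^{p,q}(Q_n)$ is the coefficient of $u^pv^q$ in
\[ \frac{\Exp\Big(\frac{(1-u+u^2)(1-v)^2}{1-uv}-1\Big)}{(1-u)^2(1-v)^2}-\frac{u\,\Exp\Big(\frac{(1-u^2v)(1-v)}{1-uv}-1\Big)}{(1-u)(1-u^2)(1-uv)(1-u^2v)}. \]
In particular the stable Betti numbers begin $1,0,6,3,22,23,76$.
\end{corollary}
\begin{proof}
Let $d=p+q$. By Proposition \ref{stratum} each $\Phi_\alpha$ is a polynomial. So only partitions with $d_\alpha=d-2(n-l)\geq0$ contribute, and we need $\Phi_\alpha$ only up to total degree $d_\alpha$. Such a partition satisfies
\[ l\geq b_1(\alpha)\geq n-2(n-l)\geq d_\alpha+2. \]
In particular $g(\alpha)=1$.

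In (\ref{Phi}), the term $\Sym^\alpha(u(1-v)^2)$ and the terms containing $\hh_{2j-l}$ or $\epsilon_\alpha$ involve only monomials of degree at least $l-1$. We may omit them. In degrees less than $l$ we also have
\[ u^{l-1}v^j\hh_{l-2j-2}(1,u,u^{-1},v)\equiv\frac{u\,(u^2v)^j}{(1-u)(1-u^2)(1-uv)}. \]
Hence, up to degree $d_\alpha$,
\[ \Phi_\alpha\equiv\frac{\Sym^\alpha\big((1-u+u^2)(1-v)^2\big)}{(1-u)^2(1-v)^2}-\frac{u\,\Sym^\alpha\big((1-u^2v)(1-v)\big)}{(1-u)(1-u^2)(1-uv)(1-u^2v)}. \]
If $f$ has constant term $1$, then $\Sym^{b_1(\alpha)}(f)$ agrees with $\Exp(f-1)$ in this range. Summing over the parts $k\geq2$, each weighted by $(uv)^{k-1}$, gives the further factor $\Exp(f\,uv/(1-uv))$.
\end{proof}

\subsection{Growth}
Define integers $N_k(n)$ by
\[ \sum_{n\geq0}N_k(n)t^n=\prod_{i\geq1}\left(\frac{1+t^i}{1-t^i}\right)^k. \]
By the theorem of Meinardus \cite{Me}, we have $\log N_k(n)\sim\pi\sqrt{kn}$ as $n\to\infty$.

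\begin{corollary}
As $n\to\infty$ we have $\sum_ib_i(Q_n)\sim N_6(n)/16$, whereas $\sum_ib_i(K_n)\sim N_8(n)/16$.
\end{corollary}
\begin{proof}
Set $u=v=-1$. The values of $\Sym^\alpha((1-u+u^2)(1-v)^2)$ are nonnegative, and their sum over $\alpha\vdash n$ is $N_6(n)$. The factors $g(\alpha)^4$ increase this sum by at most $\sum_{g|n,\,g>1}g^4N_6(n/g)$, which is $o(N_6(n))$.

For each of $\Sym^\alpha((1-z)(1-v))$ and $\Sym^\alpha(u(1-v)^2)$, the absolute values of the coefficients, summed over all $\alpha\vdash n$, add up to at most $N_2(n)$. Each $\hh_k$ in (\ref{Phi}) has $O(n^3)$ terms. So the remaining contributions to (\ref{sum}) are $O(n^8N_2(n))$, which is also $o(N_6(n))$. The statement for $K_n$ follows in the same way from (\ref{kummer}).
\end{proof}

\end{document}
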